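\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PL}{\mathcal{P}}

\begin{document}
\title{Qualitative Permanence of Lotka--Volterra Systems with Long Feedback
Loops: A Fluid-Limit Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the sign patterns that make a Lotka--Volterra system
permanent whenever it has a positive equilibrium. Hofbauer, Kon, and Saito
conjectured that, for self-limiting species, it suffices that every cycle of
the interaction graph has exactly one negative edge. A counterexample was
found recently. We determine the network topologies for which the conjecture
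is valid: it holds for a graph and all its subdivisions if and only if no
strong component contains two disjoint cycles. We also prove it for two
classes of patterns that may have any number of disjoint cycles of any length.
One consists of networks with a waist, and the other of predator--prey trees
carrying coherent branches. The proofs rest on a scaling limit of the
logarithmic densities and on passivity estimates for this limit. An example
shows how permanence depends on the position of a single sign.
\end{abstract}

\section{Introduction}\label{sec:int}
In an ecological community, one can usually tell whether a species helps or
harms another, but seldom by how much. Conclusions that depend only on the
signs of the interactions are therefore of particular value. Consider the
Lotka--Volterra system
\begin{equation}\label{lv}
\dot x_i=x_i\sum_{j=1}^n a_{ij}(x_j-\rho_j),\qquad i\in V=\{1,\dots,n\},
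\end{equation}
with a positive equilibrium $\rho=(\rho_1,\dots,\rho_n)$ and with $a_{ii}<0$
for all $i$. Its sign pattern is recorded by the signed digraph $D$ on $V$
that has an edge $j\to i$, carrying the sign of $a_{ij}$, whenever $i\ne j$
and $a_{ij}\ne0$. By the theory of sign stability of Quirk and Ruppert
\cite{QR} and May \cite{May}, $\rho$ is stable for all magnitudes of the
coefficients exactly when every cycle of $D$ is a predator--prey pair. In that
case Volterra's Lyapunov function gives global stability; see \cite{HS}.

Species can also coexist while oscillating, and a more suitable requirement is
\emph{permanence}: there is a $\delta>0$ such that every positive solution
eventually stays in $[\delta,1/\delta]^n$. Hofbauer, Kon, and Saito \cite{HKS}
called $D$ \emph{qualitatively permanent} if \eqref{lv} is permanent for every
matrix with pattern $D$ and every $\rho>0$. They showed that every cycle of
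such a pattern has exactly one negative edge, and conjectured the converse
\cite[Conjecture 2.4]{HKS}. They proved it for $n\le3$ and for a class of
generalized food chains. Recently, Beldiman and Halanay \cite{BH} gave a
counterexample with five species. They also announced a computer-assisted
proof for $n=4$ and a classification for $n=5$. This leaves the question of
which networks, of arbitrary size, satisfy the conjecture. The usual tests for
permanence, namely average Lyapunov functions \cite{HS,Jan} and invasion
graphs \cite{HSch}, are hard to apply here. They require information on every
boundary equilibrium, and the set of these equilibria changes with the
parameters.

In this paper, we answer the question at the level of network topology. To be
precise, let every cycle of $D$ have exactly one negative edge. A
\emph{subdivision} of $D$ is obtained by inserting intermediate species, so
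that each edge becomes a path with the same number of negative edges. We prove
that $D$ and all its subdivisions are qualitatively permanent if and only if
no strong component of $D$ contains two disjoint cycles. For sufficiently
subdivided patterns, this condition is necessary and sufficient for the
pattern itself (Theorem \ref{thm5}).

The sufficiency is part of a much wider result (Theorem \ref{thm4}), which
allows any number of disjoint cycles. It covers every network that has a
\emph{waist}, a species through which a lower part feeds an upper part along
positive paths only. It also covers every predator--prey tree to which
\emph{coherent} networks are attached. Here coherent means that all paths into
the point of attachment, or all paths out of it, have the same sign. We do not
classify all individual sign patterns. Those covered by neither Theorem
\ref{thm4} nor the obstruction in Lemma \ref{lm:obs} are left undecided.

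Our approach is to rescale time and the logarithms of the densities together.
Oscillations of the resident species are averaged out, and the limit solves a
Skorokhod problem in the orthant. This reduction is modelled on the
fluid-limit criteria of Dupuis and Williams \cite{DW} and Dai \cite{Dai}. We
then add up energy inequalities for the parts of the network, as is done in
passivity theory; see Arcak and Sontag \cite{AS} for cyclic systems. For
differential equations, that method requires a bound on the gain of each long
loop. The main new point is that coherent networks become passive in the
limit, whatever their gains are.

Section \ref{sec:2} gives the standing assumption and the reduction to fluid
paths. Section \ref{sec:3} estimates the response of a coherent network to the
species that drives it. In Section \ref{sec:4}, we prove permanence in the two
cases described above. Section \ref{sec:5} applies this result to the
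conjecture and shows that the resulting criterion is sharp. An example is
discussed in Section \ref{sec:6}.

\section{Assumptions and Preliminary Results}\label{sec:2}
Paths and cycles are always directed and without repeated vertices, and
disjoint means vertex-disjoint. The sign of a path is the product of the signs
of its edges. We write $a\wedge b=\min\{a,b\}$, and denote by $\B$ the set of
bounded Lipschitz functions on $(-\infty,0]$. The following assumption is in
force throughout. Given (i), condition (ii) is necessary for qualitative
permanence by \cite[Theorem 2.3]{HKS}.

\begin{asp}\label{asp1}{\rm
\begin{enumerate}[(i)]
\item $a_{ii}<0$ for every $i\in V$.
\item Every cycle of $D$ has exactly one negative edge.
\end{enumerate}}
\end{asp}

Put $\alpha_{ij}=a_{ij}/|a_{ii}|$ for $i\ne j$, $\alpha_{ii}=0$, and
$M=I-(\alpha_{ij})$. For $S\subset V$, let $M_S$ be the corresponding
principal submatrix, with $\det M_\emptyset=1$. The weight $\alpha(P)$ of a
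path or cycle $P$ is the product of the $\alpha_{ij}$ over its edges $j\to i$.
A path with no edge has weight $1$.

\begin{lm}\label{lm:path}
For every $S\subset V$, we have $\det M_S>0$ and
$$(M_S^{-1})_{ik}=\sum_P\alpha(P)\,\frac{\det M_{S\setminus P}}{\det M_S},
\qquad i,k\in S,$$
where $P$ runs over the paths from $k$ to $i$ inside $S$.
\end{lm}

\begin{proof}
In the expansion of $\det M_S$, a permutation contributes the product of
$-\alpha(C)\ge0$ over its nontrivial cycles $C$, and the identity contributes
$1$. The second assertion is the standard path expansion of a cofactor; see
\cite{MODW}.
\end{proof}

We use the lemma together with the following identity. If $y=Mw$, then
\begin{equation}\label{elim}
w_i=\sum_{j\in S}(M_S^{-1})_{ij}\Big(y_j+\sum_{k\notin S}\alpha_{jk}w_k\Big),
\qquad i\in S.
\end{equation}

The positive edges of $D$ form an acyclic graph. Drop the negative
off-diagonal terms $a_{ij}x_j$ in \eqref{lv} and compare with logistic
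equations, taking the species in an order compatible with this graph. We
obtain a constant $\bar x\ge1$ such that every positive solution eventually
stays in $(0,\bar x]^n$, and every solution starting in $(0,1]^n$ stays in
$(0,\bar x]^n$ for all $t\ge0$. For a solution in $(0,\bar x]^n$, put
\begin{equation}\label{log}
y_i=\frac1{|a_{ii}|}\ln\frac{\bar x}{x_i}\ge0,\qquad w=M^{-1}y.
\end{equation}
Then $\dot w=x-\rho$.

Consider a sequence of such solutions, times $t_k$, and scales $m_k\to\infty$.
The functions $w(t_k+m_kt)/m_k$ have a common Lipschitz constant. On a compact
interval where $y_i(t_k+m_kt)/m_k$ has a positive limit, $x_i$ tends to $0$
uniformly. Hence every locally uniform limit satisfies
\begin{equation}\label{fluid}
y=Mw\ge0,\qquad \dot w_i\ge-\rho_i\ \text{ a.e.},\qquad
\dot w_i=-\rho_i\ \text{ a.e. on }\{y_i>0\}.
\end{equation}
A \emph{fluid path} is a solution $w\in\B^n$ of \eqref{fluid}; thus it is
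bounded and defined on $(-\infty,0]$. At a given time, we call $i$ \emph{free}
if $y_i>0$ and \emph{tight} otherwise. At almost every time,
$\dot w_i=-\rho_i$ for the free vertices and $\dot y_i=0$ for the tight ones.

\begin{lm}\label{lm:fluid}
If the only fluid path is $w\equiv0$, then \eqref{lv} is permanent.
\end{lm}

\begin{proof}
Suppose that \eqref{lv} is not permanent. For each $k$, there is a solution
that lies in $(0,\bar x]^n$ for $t\ge0$ and has
$\lambda_k:=\limsup_{t\to\infty}|y(t)|>k$. If $\lambda_k<\infty$, choose a
large $t_k$ such that $m_k:=|y(t_k)|\ge\lambda_k/2$ and $|y|\le2\lambda_k$ on
$[t_k-km_k,t_k]$. If $\lambda_k=\infty$, choose $t_k$ such that
$$m_k:=|y(t_k)|=\max_{[0,t_k]}|y|\ge k(1+|y(0)|),$$
and put $y(t)=y(0)$ for $t<0$.

In both cases, $y(t_k+m_kt)/m_k$ has norm $1$ at $t=0$ and norm at most $4$ on
$[-k,0]$. A subsequence converges locally uniformly on $(-\infty,0]$. The
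constant extensions have rescaled norm at most $1/k$, so they do not affect
\eqref{fluid}. The limit gives a nonzero fluid path.
\end{proof}

The next observation is used several times. It follows by going backward in
time from a point where $f$ is positive.
\begin{equation}\label{back}
\text{If $f\in\B$, $f\ge0$, and $\dot f\le-\eps<0$ a.e. on $\{f>0\}$, then
$f\equiv0$.}
\end{equation}

\section{Estimates for the Response of a Coherent Network}\label{sec:3}
In this section, we study a set of species that is driven through a single
vertex. We begin with the response of one species. For $g\in\B$ and $\eta>0$,
let
$$\Lambda_\eta g(t)=\sup_{s\le t}\big(g(s)-\eta(t-s)\big),\qquad
\Lambda_\infty g=g.$$
This is the one-dimensional Skorokhod map: $f=\Lambda_\eta g$ is the unique
$f\in\B$ such that
\begin{equation}\label{sk}
f\ge g,\qquad \dot f\ge-\eta\ \text{ a.e.},\qquad
\dot f=-\eta\ \text{ a.e. on }\{f>g\}.
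\end{equation}
To see the uniqueness, note that \eqref{sk} gives $f(t)\ge g(s)-\eta(t-s)$ for
$s\le t$. Equality holds at the last $s\le t$ with $f(s)=g(s)$, which exists
because $f$ is bounded. Put
$$\vartheta(t)=\vartheta_g(t)=\sup_{s<t}\frac{g(s)-g(t)}{t-s}\in[0,\infty).$$
Then $\dot g+\vartheta\ge0$ a.e., and $\Lambda_\eta g(t)>g(t)$ if and only if
$\vartheta(t)>\eta$. Moreover, $\Lambda_\eta g$ is nonincreasing in $\eta$.

Let $\PL$ be the set of continuous nondecreasing functions $\psi$ on
$[0,\infty)$ that vanish at $0$ and consist of finitely many linear pieces.
Each $\psi\in\PL$ has a unique expression
$\psi(\theta)=c_0\theta+\sum_kc_k(\theta\wedge\eta_k)$, and we define
$$T_\psi g=c_0g+\sum_kc_k\Lambda_{\eta_k}g.$$
For fixed $g$, this is linear in $\psi$. Suppose that $\psi$ has slope
$s_k\ge0$ on $(\eta_k,\eta_{k+1})$, where $0=\eta_0<\dots<\eta_{m+1}=\infty$.
Then
\begin{equation}\label{band}
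T_\psi g=s_0\Lambda_{\eta_1}g+\sum_{k=1}^m
s_k\big(\Lambda_{\eta_{k+1}}g-\Lambda_{\eta_k}g\big).
\end{equation}
The $k$th term of the sum is nonpositive, and it vanishes where
$\vartheta\le\eta_k$.

\begin{lm}\label{lm:calc}
Let $g\in\B$ and $\psi,\chi\in\PL$. Write $\psi'$ for the left derivative (the
right derivative at $0$). Then
\begin{equation}\label{der}
\frac d{dt}T_\psi g=-\psi(\vartheta)+\psi'(\vartheta)(\dot g+\vartheta)
\quad\text{a.e.},
\end{equation}
and $T_\chi(T_\psi g)=T_{\chi\circ\psi}\,g$.
\end{lm}

\begin{proof}
The derivative of $\Lambda_\eta g$ is a.e.\ equal to $\dot g$ on
$\{\vartheta\le\eta\}$ and to $-\eta$ on $\{\vartheta>\eta\}$. This is
\eqref{der} for $\psi(\theta)=\theta\wedge\eta$. The case
$\psi(\theta)=\theta$ is trivial, and \eqref{der} follows by linearity.

By linearity in $\chi$, the second assertion reduces to
$\Lambda_\eta T_\psi g=T_{\psi\wedge\eta}\,g$. Put $F=T_\psi g$,
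$f=T_{\psi\wedge\eta}\,g$, and
$\theta^*=\sup\{\theta:\psi(\theta)\le\eta\}\in(0,\infty]$. We have
$F-f=T_{(\psi-\eta)^+}g$, and $(\psi-\eta)^+$ has slope zero on
$(0,\theta^*)$. By \eqref{band}, $f\ge F$, with equality where
$\vartheta\le\theta^*$. By \eqref{der}, $\dot f\ge-\eta$ a.e., with equality
where $\vartheta>\theta^*$. Thus $f=\Lambda_\eta F$ by \eqref{sk}.
\end{proof}

The next lemma solves \eqref{fluid} explicitly on a part of the network. Its
proof uses dominators, as in the theory of reducible flow graphs \cite{HU}. A
related monotonicity property of parametric linear complementarity problems
appears in \cite{PC}.

\begin{lm}\label{lm:rep}
Let $v\in V$, $B\subset V\setminus\{v\}$, and $\sigma\in\{1,-1\}$. Suppose
that every edge ending in $B$ starts in $B\cup\{v\}$, that every vertex of $B$
can be reached from $v$, and that every path from $v$ to a vertex of $B$ has
sign $\sigma$. Then there are $\psi_i\in\PL$ such that every fluid path
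satisfies
$$w_i=T_{\psi_i}(\sigma w_v),\qquad i\in B.$$
\end{lm}

\begin{proof}
We use induction on $|B|$. A path from $v$ to a vertex of $B$ stays in
$B\cup\{v\}$. All its initial segments have sign $\sigma$, so all its edges
after the first are positive.

For $i\in B$, let $B_i$ be the set of $j\in B\setminus\{i\}$ such that every
path from $v$ to $j$ passes through $i$. Every edge ending in $B_i$ starts in
$B_i\cup\{i\}$, and every path from $v$ to $i$ avoids $B_i$. Hence any path
from $i$ to a vertex of $B_i$ is a final segment of a path from $v$, and has
only positive edges. The induction hypothesis applies to $(i,B_i,1)$ and gives
$w_j=T_{\psi_{ij}}w_i$ for $j\in B_i$, with $\psi_{ij}\in\PL$.

Now consider the edges ending at $i$. An edge from $B_i$ is negative, since it
closes a positive path into a cycle. An edge from $B\setminus B_i$ is
positive, since it is the last edge of a path from $v$. An edge from $v$ has
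sign $\sigma$. We treat the vertices of $B$ in an order compatible with the
positive edges. When $i$ is reached, the formula is known for its
in-neighbors in $B\setminus B_i$. With $g=\sigma w_v$, it follows that
$y_i=T_\varphi w_i-T_\chi g$, where
$$\varphi(\theta)=\theta+\sum_{j\in B_i}|\alpha_{ij}|\psi_{ij}(\theta),\qquad
\chi(\theta)=|\alpha_{iv}|\theta+
\sum_{j\in B\setminus B_i:\ \alpha_{ij}>0}\alpha_{ij}\psi_j(\theta).$$

Put $f=T_\varphi w_i$, so that $f-T_\chi g=y_i\ge0$. By \eqref{fluid}, we have
$\vartheta_{w_i}\le\rho_i$, and $\vartheta_{w_i}=\rho_i=-\dot w_i$ on
$\{y_i>0\}$. Thus \eqref{der} gives $\dot f\ge-\varphi(\rho_i)$ a.e., with
equality on $\{y_i>0\}$. By \eqref{sk},
$f=\Lambda_{\varphi(\rho_i)}T_\chi g$. All slopes of $\varphi$ are at least
$1$, so $\varphi^{-1}\in\PL$. Lemma \ref{lm:calc} yields
$w_i=T_{\varphi^{-1}}f=T_{\psi_i}g$ with
$\psi_i=\varphi^{-1}\circ(\chi\wedge\varphi(\rho_i))$.
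\end{proof}

We call a pair $(g,h)\in\B^2$ \emph{passive} if
$$I(s):=\int_s^0\dot g\,\dot h\,dt$$
is bounded below, and if $\liminf_{s\to-\infty}I(s)\ge0$ whenever
$\dot g\in L^2(-\infty,0)$. Passivity is preserved by changing the signs of
both functions, and by taking nonnegative combinations of the second one. Put
$$\omega(s,r)=\sup_{|t-s|\le r}|g(t)-g(s)|.$$
If $\dot g\in L^2$, then $\omega(s,r)\to0$ as $s\to-\infty$ for each $r$.

\begin{lm}\label{lm:pass1}
For $g\in\B$ and $\psi\in\PL$, the pair $(g,T_\psi g)$ is passive.
\end{lm}

\begin{proof}
It suffices to treat each term of \eqref{band}. For $\eta>0$, the function
$Y_\eta=\Lambda_\eta g-g$ satisfies
$0\le Y_\eta(s)\le\omega(s,2\sup|g|/\eta)$. Let
$h=\Lambda_{\eta'}g-\Lambda_\eta g=Y_{\eta'}-Y_\eta$ with
$0<\eta<\eta'\le\infty$, and put
$$E=-\eta h+(\eta'-\eta)Y_{\eta'}\ge0,$$
the last term being omitted if $\eta'=\infty$. We claim that
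$\dot g\dot h\ge\dot E$ a.e. On $\{\vartheta\le\eta\}$, both sides vanish. On
$\{\eta<\vartheta\le\eta'\}$, we have $\dot h=\dot g+\eta$ and
$\dot g\dot h=\dot h^2+\dot E$. On $\{\vartheta>\eta'\}$, we have
$\dot h=\eta-\eta'$ and $\dot g=-\eta'-\dot Y_{\eta'}$, and again
$\dot g\dot h=\dot h^2+\dot E$.

Hence $I(s)\ge-E(s)$. The function $E$ is bounded, and it tends to $0$ at
$-\infty$ if $\dot g\in L^2$. For $h=\Lambda_{\eta'}g$, the same computation
applies with $\eta=0$.
\end{proof}

When the paths \emph{into} the driving vertex have a common sign, we have no
explicit formula. The following inequality takes its place.

\begin{lm}\label{lm:pass2}
Let $g,h\in\B$. Suppose that for almost every $s<0$ there are $G,R\ge0$,
depending on $s$, such that $\dot h(s)=G\dot g(s)-R$ and
\begin{equation}\label{supp}
h(t)-h(s)\ge G\big(g(t)-g(s)\big)-R(t-s),\qquad s\le t\le0.
\end{equation}
Then $(g,h)$ is passive.
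\end{lm}

\begin{proof}
Extend $g$ and $h$ by constants to $t>0$. Since $R\ge0$, the hypothesis then
holds for almost every $s\in\R$ and all $t\ge s$, with $G=R=0$ for $s>0$. Fix
$\eps\in(0,1]$ and put $H=h+\eps g$. Let $\ell$ be a Lipschitz constant of $H$
and $K$ a bound for its oscillation, both independent of $\eps$. For almost
every $s$ and all $t>s$,
$$H(t)-H(s)-\dot H(s)(t-s)\ge(G+\eps)\big[g(t)-g(s)-\dot g(s)(t-s)\big].$$
Consequently, for any $q\in\R$, the inequality $H(t)-H(s)\le q(t-s)$ implies
\begin{equation}\label{chord}
g(t)-g(s)\le\big(\dot g(s)+\eps^{-1}|q-\dot H(s)|\big)(t-s).
\end{equation}

Fix $T>0$ and $\delta\in(0,1)$. For $s\le T$, let
$Z(s)=\{s,s+\delta,s+2\delta,\dots\}\cap(-\infty,T]$. Let $\tau(s,\eta)$ be
the smallest minimizer of $H(t)+\eta t$ over $t\in Z(s)$, and put
$$W(s)=\int_{-\ell}^{\ell}g(\tau(s,\eta))\,d\eta .$$
Take $s\le T-\delta$ at which \eqref{chord} is available. Put $s'=s+\delta$,
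$q=(H(s')-H(s))/\delta$, and
$$\mu(\eta)=\min_{t\in Z(s')}\big(H(t)+\eta(t-s)\big).$$
The function $\mu$ is piecewise linear, with
$\mu'(\eta)=\tau(s',\eta)-s>0$ a.e. Moreover,
$$\mu(-q)\le H(s)\le\mu(\ell)=H(s')+\ell\delta.$$
So there is a unique $b\in[-q,\ell]$ with $\mu(b)=H(s)$. For $\eta<b$, we have
$\tau(s,\eta)=\tau(s',\eta)$. For $\eta>b$, we have $\tau(s,\eta)=s$, and
$t=\tau(s',\eta)$ satisfies
$$H(t)\le H(s')-\eta(t-s')\le H(s)+q(t-s).$$
We apply \eqref{chord} to these $t$ and use
$\int_b^\ell(\tau(s',\eta)-s)\,d\eta=\mu(\ell)-\mu(b)=\delta(q+\ell)$. This
gives
\begin{equation}\label{step}
\frac{W(s+\delta)-W(s)}\delta
\le\big(\dot g(s)+\eps^{-1}|q-\dot H(s)|\big)(q+\ell).
\end{equation}

Next we bound $W$ near the ends of an interval $[s_0,T]$ with $s_0<0$. On
$(T-\delta,T]$, we have $W=2\ell g$. Comparing the minimizer with the first
and last points of $Z(s)$ gives $\tau(s,\eta)-s\le K/\eta$ for $\eta>0$, and
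$T-\tau(s,\eta)\le1+K/|\eta|$ for $\eta<0$. Hence, for
$s\in[s_0,s_0+\delta]$,
$$W(s)\le\ell g(s_0)+\ell g(T)+\Omega(s_0)+\Omega(T),\qquad
\Omega(s):=\int_0^\ell\omega(s,1+K/\eta)\,d\eta.$$
Integrate \eqref{step} over $[s_0,T-\delta]$ and let $\delta\to0$. Since
$q\to\dot H(s)$ boundedly and a.e., we obtain
$$\ell\big(g(T)-g(s_0)\big)-\Omega(s_0)-\Omega(T)
\le\int_{s_0}^T\dot g\,(\dot H+\ell)\,dt.$$
The terms containing $\ell$ cancel. As $T\to\infty$, we have $\Omega(T)\to0$
by dominated convergence. Letting then $\eps\to0$, we get
$I(s_0)\ge-\Omega(s_0)$. Finally, $\Omega$ is bounded, and it tends to $0$ at
$-\infty$ if $\dot g\in L^2$.
\end{proof}

A set $B\subset V\setminus\{v\}$ is a \emph{branch with root $v$} if
$B\cup\{v\}$ is strongly connected and every edge with one end in $B$ has its
other end in $B\cup\{v\}$. The branch is \emph{coherent} if all paths from $v$
to vertices of $B$ have the same sign, or all paths from vertices of $B$ to
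$v$ have the same sign. The contribution of the branch to $y_v$ is
$$h_B=-\sum_{j\in B}\alpha_{vj}w_j.$$

\begin{lm}\label{lm:branch}
Let $B$ be a coherent branch with root $v$, and let $w$ be a fluid path. Then
$(w_v,h_B)$ is passive. If $w_v$ is constant, so is $w_j$ for each $j\in B$.
\end{lm}

\begin{proof}
Suppose first that all paths from $v$ to $B$ have sign $\sigma$. Since cycles
are negative, all edges from $B$ to $v$ have sign $-\sigma$. By Lemma
\ref{lm:rep}, $\sigma h_B=T_\psi(\sigma w_v)$ with
$\psi=\sum_{j\in B}|\alpha_{vj}|\psi_j$. Both assertions follow from Lemmas
\ref{lm:rep} and \ref{lm:pass1}.

Suppose now that all paths from $B$ to $v$ have sign $\sigma$. Put
$g=-\sigma w_v$ and $h=-\sigma h_B$. For $S\subset B$, identity \eqref{elim}
gives
\begin{equation}\label{hid}
h=\sum_{i\in S}\pi_iy_i+\sum_{k\in B\setminus S}\beta_kw_k+Gg,
\end{equation}
where
$$\pi_i=\sigma\sum_{j\in S}\alpha_{vj}(M_S^{-1})_{ji},\qquad
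\beta_k=\sigma\alpha_{vk}+\sum_{i\in S}\pi_i\alpha_{ik},\qquad
G=-\sigma\sum_{i\in S}\pi_i\alpha_{iv}.$$
By Lemma \ref{lm:path}, $\pi_i$ is a combination with positive coefficients of
the numbers $\sigma\alpha(P)>0$, over the paths $P$ from $i$ to $v$ whose
interior lies in $S$. The same holds for $\beta_k$, with paths from $k$.
Likewise, $G$ is such a combination of the numbers $-\alpha(C)>0$, over the
cycles $C$ through $v$ in $S\cup\{v\}$. Thus all the coefficients in
\eqref{hid} are nonnegative. If $S=B$, then every $\pi_i$ is positive. If
$S\ne B$, then some $\beta_k$ is positive: take the last vertex of
$B\setminus S$ on a path from $B\setminus S$ to $v$.

For a given time $s$, let $S$ be the set of tight vertices of $B$, and put
$R=\sum_{k\in B\setminus S}\beta_k\rho_k$. Differentiating \eqref{hid} gives
$\dot h(s)=G\dot g(s)-R$ for almost every $s$. For $t\ge s$, we have
$y_i(t)\ge0=y_i(s)$ when $i\in S$, and $w_k(t)-w_k(s)\ge-\rho_k(t-s)$ for all
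$k$. So \eqref{hid} gives \eqref{supp}, and Lemma \ref{lm:pass2} applies.

Finally, let $g$ be constant, and take the coefficients $\pi_i$ belonging to
$S=B$. The function $\sum_{i\in B}\pi_iy_i$ has derivative $\dot h=-R$. The
rate $R$ takes finitely many values, and it is positive whenever some vertex
of $B$ is free. By \eqref{back}, $y_i\equiv0$ for $i\in B$. Then \eqref{elim}
shows that each $w_j$, $j\in B$, is constant.
\end{proof}

\section{Two Cases}\label{sec:4}
We now show that fluid paths vanish in two cases. Both assumptions below refer
to a strongly connected pattern. A \emph{predator--prey tree} is obtained from
a tree, possibly a single vertex, by replacing each link with two opposite
edges of opposite signs.

\begin{asp}\label{aspw}{\rm
There is a partition $V=L\cup\{v\}\cup U$, where $L$ and $U$ may be empty,
such that no edge leads from $L$ to $U$. Moreover, every path from a vertex of
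$L$ to $v$, and every path from $v$ to a vertex of $U$, has only positive
edges. We call $v$ a \emph{waist}.}
\end{asp}

\begin{asp}\label{aspt}{\rm
There is a set $V_0\subset V$ that induces a predator--prey tree, and
$V\setminus V_0$ is a disjoint union of coherent branches with roots in
$V_0$.}
\end{asp}

\begin{lm}\label{lm:waist}
Under Assumption {\rm\ref{aspw}}, the only fluid path is $w\equiv0$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:rep}, $w_j=T_{\psi_j}w_v$ for $j\in U$. Choose $\eta>0$ so
small that each $\psi_j$ is linear on $[0,\eta]$, with slope $\xi_j\ge0$. Put
$f=\Lambda_\eta w_v$. By \eqref{band},
\begin{equation}\label{upper}
w_v\le f,\qquad w_j\le\xi_jf,\qquad
w_j=\xi_jf\ \text{ on }\{f=w_v\},\qquad j\in U.
\end{equation}
We show that \eqref{back} applies to $f$.

Put $B=L\cup\{v\}$. An edge from $U$ to $B$ closes a positive path through $v$
into a cycle, so it is negative. For $v\in S\subset B$, identity \eqref{elim}
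gives
\begin{equation}\label{lower}
w_v+\sum_{j\in U}\gamma_jw_j
=\sum_{i\in S}\pi_iy_i+\sum_{k\in B\setminus S}\beta_kw_k,
\end{equation}
where $\pi_i=(M_S^{-1})_{vi}$, $\beta_k=\sum_{i\in S}\pi_i\alpha_{ik}$, and
$\gamma_j=-\sum_{i\in S}\pi_i\alpha_{ij}$. By Lemma \ref{lm:path},
$\pi_i\ge0$ and $\beta_k\ge0$, and hence also $\gamma_j\ge0$. As in the proof
of Lemma \ref{lm:branch}, every $\pi_i$ is positive if $S=B$, and some
$\beta_k$ is positive if $S\ne B$. Taking $S=B$ and using \eqref{upper}, we
obtain
\begin{equation}\label{fpos}
\Big(1+\sum_{j\in U}\gamma_j\xi_j\Big)f
\ge w_v+\sum_{j\in U}\gamma_jw_j=\sum_{i\in B}\pi_iy_i\ge0.
\end{equation}
The first inequality is an equality on $\{f=w_v\}$.

On $\{f>w_v\}$, we have $\dot f=-\eta$. At almost every time with $f=w_v>0$,
we have $\dot w_v=\dot f$ and $\dot w_j=\xi_j\dot f$ for $j\in U$. If $v$ is
free at such a time, then $\dot f=-\rho_v$. Otherwise, let $S\ni v$ be the set
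of tight vertices of $B$. Equality in \eqref{fpos} shows that $S\ne B$.
Differentiating \eqref{lower} for this $S$ gives
$$\Big(1+\sum_{j\in U}\gamma_j\xi_j\Big)\dot f
=-\sum_{k\in B\setminus S}\beta_k\rho_k<0.$$
There are finitely many sets $S$, so \eqref{back} yields $f\equiv0$. Now
\eqref{upper} and \eqref{fpos} give $w_v\equiv0$ and $y_i\equiv0$ for
$i\in B$. Then $w_j\equiv0$ for $j\in U$, and \eqref{elim} gives $w_i\equiv0$
for $i\in B$.
\end{proof}

\begin{lm}\label{lm:tree}
Under Assumption {\rm\ref{aspt}}, the only fluid path is $w\equiv0$.
\end{lm}

\begin{proof}
As in Volterra's classical argument, we proceed along the tree and choose
$d_i>0$ with $d_i\alpha_{ij}=-d_j\alpha_{ji}$ for $i,j\in V_0$. By
\eqref{fluid}, $(\dot w_i+\rho_i)\dot y_i=0$ a.e. Therefore
$$-\sum_{i\in V_0}d_i\rho_i\dot y_i=\sum_{i\in V_0}d_i\dot w_i\dot y_i
=\sum_{i\in V_0}d_i\dot w_i^2+\sum_Bd_{v(B)}\dot w_{v(B)}\dot h_B,$$
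where $B$ runs over the branches and $v(B)$ is the root of $B$. Integration
gives
\begin{equation}\label{energy}
\sum_{i\in V_0}d_i\int_s^0\dot w_i^2\,dt
+\sum_Bd_{v(B)}\int_s^0\dot w_{v(B)}\dot h_B\,dt
\le\sum_{i\in V_0}d_i\rho_iy_i(s).
\end{equation}
The right side is bounded, and the second sum is bounded below by Lemma
\ref{lm:branch}. Hence $\dot w_i\in L^2(-\infty,0)$ for $i\in V_0$.

Since $\dot w_i=-\rho_i$ on $\{y_i>0\}$, this set has finite measure. As $y_i$
is Lipschitz, it follows that $y_i(s)\to0$ as $s\to-\infty$. We now let
$s\to-\infty$ in \eqref{energy} and use the second property in the definition
of passivity. We find that $w_i$ is constant for $i\in V_0$. By Lemma
\ref{lm:branch}, all coordinates of $w$ are constant. No vertex can then be
free, so $y\equiv0$ and $w\equiv0$.
\end{proof}

\begin{thm}\label{thm4}
Let Assumption {\rm\ref{asp1}} hold. If each strong component of $D$ satisfies
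Assumption {\rm\ref{aspw}} or Assumption {\rm\ref{aspt}}, then $D$ is
qualitatively permanent.
\end{thm}

\begin{proof}
Fix a matrix with pattern $D$, a vector $\rho>0$, and a fluid path $w$. Order
the strong components so that no edge leads to an earlier one. If $w$ vanishes
on all components preceding a given one, then its restriction to that
component is a fluid path of the corresponding subsystem. This restriction
vanishes by Lemma \ref{lm:waist} or Lemma \ref{lm:tree}. Thus $w\equiv0$, and
Lemma \ref{lm:fluid} applies.
\end{proof}

The conclusion remains valid in a fluctuating environment. Add to the per
capita growth rates in \eqref{lv} bounded measurable terms $\zeta_i(t)$ with
$\sup_s|\int_s^{s+T}\zeta_i\,dt|=o(T)$ as $T\to\infty$, for instance almost
periodic functions of mean zero. A bound $\bar x$ is obtained as before, and
the new terms disappear under the rescaling. Hence Lemma \ref{lm:fluid} holds
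with the same fluid paths.

\section{Applications to the Conjecture of Hofbauer, Kon, and
Saito}\label{sec:5}
We now determine the topologies for which Assumption \ref{asp1} alone implies
qualitative permanence. Two auxiliary results are needed. The first half of
the next proof is a special case of the min--max relations of Bessy and
Thomass\'e \cite{BT} and Seb\H o \cite{Seb}.

\begin{lm}\label{lm:common}
If $D$ is strongly connected and has no two disjoint cycles, then it has a
waist.
\end{lm}

\begin{proof}
We may assume that $n\ge2$. Consider the nonnegative circulations on $D$ that
carry at most one unit through each vertex, and maximize the total flow on the
negative edges. After splitting each vertex into an edge of capacity one, this
is a network flow problem. Both it and its dual therefore have integral
optimal solutions. An integral circulation is a family of disjoint cycles,
each contributing $1$, so the optimum is $1$. The dual solution consists of
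potentials and of integers $u_i\ge0$ with $\sum_iu_i=1$. Summing the dual
constraints along a cycle $C$ gives $\sum_{i\in C}u_i\ge1$. Hence some vertex
$v$ lies on every cycle.

Let $j\ne v$. Since $D-v$ is acyclic, any path from $v$ to $j$ followed by any
path from $j$ to $v$ is a cycle. So there are two possibilities. Either no
path from $v$ to $j$ has a negative edge, and we put $j$ in $U$. Or each of
them has one and no path from $j$ to $v$ has any, and we put $j$ in $L$. An
edge from $L$ to $U$ would extend a path with a negative edge to a path from
$v$ to $U$, which is impossible.
\end{proof}

The second result finds the three-species cycle of May and Leonard \cite{ML}
hidden in a larger network. In the limit, this cycle becomes a spiral on the
boundary of an octant, of the kind studied in \cite{BE}.

\begin{lm}\label{lm:obs}
Suppose that $D$ has a subgraph $D'$ with distinct vertices $c,p,z$ such that
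\begin{enumerate}[{\rm(i)}]
\item $z\to c$ is a negative edge of $D'$, and no other edge of $D'$ leaves
$z$ or enters $c$;
\item $D'$ contains paths from $c$ to $p$ and from $p$ to $z$, and all such
paths in $D'$ are negative.
\end{enumerate}
Then $D$ is not qualitatively permanent.
\end{lm}

\begin{proof}
Relabel $c,p,z$ as $1,2,3$, and put $J=\{1,2,3\}$ and $N=V\setminus J$. Let
$a_{ii}=-1$ and $a_{13}=-K$, where $K\ge1$. Give the other edges of $D'$
modulus $1/(4n)$, and the remaining edges of $D$ modulus $\eps\le1/(4n)$. Let
$Q=(q_{ij})$ be the Schur complement of $M_N$ in $M$. Its principal minors are
positive by Lemma \ref{lm:path}. If $y=Mw$ and $y_N=0$, then $y_J=Qw_J$.

We first choose the parameters. For $\eps=0$, condition (i) gives
$$Q=\begin{pmatrix}1&0&K\\ q_{21}&q_{22}&0\\ q_{31}&q_{32}&1\end{pmatrix},$$
where $q_{21},q_{22},q_{31},q_{32}$ do not depend on $K$. By (i), the paths in
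(ii) have their interiors in $N$. So Lemma \ref{lm:path} gives $q_{21}>0$ and
$q_{32}>0$. It also gives $q_{31}\le0$, because every path from $1$ to $3$
forms a cycle with the negative edge $3\to1$.

Fix $\eta\in(0,1)$ with $q_{22}\eta<q_{21}$ and $q_{31}\eta+q_{32}>0$. Put
$$\rho_1=\eta^2,\qquad\rho_2=\eta,\qquad\rho_3=1/K,\qquad
\rho_i=2\quad(i\in N).$$
Let $r=Q\rho_J$ and $b^j=(r_j/q_{jj})Qe_j-r$ for $j\in J$, where $e_j$ is the
$j$th unit vector. For $\eps=0$, we have $r>0$ and
\begin{align*}
b^1&=\big(0,\ q_{21}-q_{22}\eta,\ q_{31}-q_{32}\eta-1/K\big),\\
b^2&=\big(-1-\eta^2,\ 0,\ (q_{21}q_{32}/q_{22}-q_{31})\eta^2-1/K\big),\\
b^3&=\big(K\eta(q_{31}\eta+q_{32})-\eta^2,\ -q_{21}\eta^2-q_{22}\eta,\ 0\big).
\end{align*}
For large $K$, these vectors have the signs $(0,+,-)$, $(-,0,+)$, and
$(+,-,0)$. Moreover, $b^1_2b^2_3b^3_1>|b^1_3b^2_1b^3_2|$, since only $b^3_1$
grows with $K$ and the other five entries have nonzero limits. Fix such a $K$.
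By the last inequality, there is a vector $\pi>0$ in $\R^3$ with
$\pi\cdot b^j>0$ for $j=1,2,3$. Finally, fix $\eps>0$ so small that the signs
of $r$, $b^j$, and $\pi\cdot b^j$ are unchanged. The matrix now has pattern
$D$.

Consider a solution of \eqref{fluid} on any interval. At almost every time,
$m=\max_i|\dot w_i|$ is at most $2$. Indeed, a free vertex has
$|\dot w_i|\le2$, and a tight vertex $i\ne1$ has $|\dot w_i|\le m/4$. If $1$
is tight, then $-\rho_1\le\dot w_1\le K\rho_3+m/4=1+m/4$. It follows that
\begin{equation}\label{Ndec}
\dot y_i\le-2+m/4<-1\quad\text{a.e. on }\{y_i>0\},\qquad i\in N.
\end{equation}
If $y_N\equiv0$, then $\dot y_J=Qu-r$, where $u=\dot w_J+\rho_J\ge0$ vanishes
at the free vertices. If no vertex of $J$ is tight, then $\dot y_J=-r<0$. If
$j$ is the only tight vertex of $J$, then $\dot y_J=b^j$. If exactly $j$ and
$k=j+1$ (mod $3$) are tight, then $\dot y_j=\dot y_k=0$ and Cramer's rule
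give
$$u_k=-\frac{q_{jj}\,b^j_k}{q_{jj}q_{kk}-q_{jk}q_{kj}}<0.$$
So this last case occurs only on a null set of times.

Suppose that \eqref{lv} is permanent for these parameters. Consider the
solution starting at $(e^{-k},1,\dots,1)$, with $y$ as in \eqref{log}. For
large $k$, the function $|y|$ attains its maximum $m_k\ge k$ at some
$t_k\ge0$. A subsequence of $y(t_k+m_kt)/m_k$ converges to a solution of
\eqref{fluid} with $|y|\le1=|y(0)|$. This solution is either defined on all of
$\R$, or starts from a multiple of $e_1$ at a nonpositive time. In both cases,
\eqref{Ndec} gives $y_N\equiv0$. Since $r>0$, the same reasoning gives
$\min_{j\in J}y_j\equiv0$. Hence, as long as $y\ne0$, exactly one vertex of
$J$ is tight at almost every time, and
$\pi\cdot\dot y_J\ge\min_j\pi\cdot b^j>0$. As $y(0)\ne0$, we get
$\pi\cdot y_J(t)\to\infty$. This contradicts $|y|\le1$.
\end{proof}

Call a vertex \emph{plain} if exactly one edge enters it and exactly one edge
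leaves it. Call $D$ \emph{well subdivided} if every edge has a plain end and
every negative edge has two plain ends. Every pattern has a subdivision of
this kind: insert one species in each positive edge and two in each negative
edge, keeping the negative sign in the middle.

\begin{thm}\label{thm5}
Under Assumption {\rm\ref{asp1}}, the following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $D$ and all its subdivisions are qualitatively permanent.
\item No strong component of $D$ contains two disjoint cycles.
\end{enumerate}
If $D$ is well subdivided, they are also equivalent to the qualitative
permanence of $D$ itself.
\end{thm}

\begin{proof}
Subdivision affects neither Assumption \ref{asp1} nor the validity of (ii).
Thus (ii) implies (i) by Lemma \ref{lm:common} and Theorem \ref{thm4}. It
remains to show that a well subdivided $D$ violating (ii) is not qualitatively
permanent.

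In a strong component, any two cycles are joined by a sequence of cycles in
which consecutive members meet. From a shortest such sequence between two
disjoint cycles, we obtain disjoint cycles $C_1,C_2$ that both meet a third
cycle. The third cycle contains a path $P$ from $C_1$ to $C_2$ and a path $P'$
from $C_2$ to $C_1$, whose interiors avoid $C_1\cup C_2$ and each other. Join
the end of $P$ to the start of $P'$ along $C_2$, and the end of $P'$ to the
start of $P$ along $C_1$. This gives a cycle $C$ that meets each $C_i$ in a
path, possibly a single vertex.

Let $E_i$ be the remaining arc of $C_i$, and put $D'=C\cup E_1\cup E_2$. The
ends of $E_i$ are not plain. Therefore $E_i$ has an interior vertex, and a
negative edge on $E_i$ joins two interior vertices.

Let $e$ be the negative edge of $C$. It belongs to at most one of $C_1$ and
$C_2$, so we may assume that it does not belong to $C_1$. Then the negative
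edge $z\to c$ of $C_1$ lies on $E_1$, and condition (i) of Lemma \ref{lm:obs}
holds. Let $p$ be an interior vertex of $E_2$. In $D'$, there is exactly one
path from $c$ to $p$. It runs along $E_1$, $C\cap C_1$, $P$, $C\cap C_2$, and
$E_2$. There is also exactly one path from $p$ to $z$. It runs along $E_2$,
$C\cap C_2$, $P'$, $C\cap C_1$, and $E_1$. We choose $p$ according to the
position of $e$.

{\bf Case 1}. If $e$ lies on $C\cap C_2$, then $E_2$ has no negative edge. We
take any interior vertex $p$ of $E_2$.

{\bf Case 2}. If $e$ lies on $P$, then the negative edge of $C_2$ lies on
$E_2$. We take its initial vertex as $p$.

{\bf Case 3}. If $e$ lies on $P'$, then the negative edge of $C_2$ again lies
on $E_2$. We take its terminal vertex as $p$.

In each case, both paths have exactly one negative edge, and Lemma
\ref{lm:obs} applies.
\end{proof}

\section{An Example}\label{sec:6}
We illustrate the results with the network used in \cite{BH}. Species $1$
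preys on species $2$ and $3$, so that $2\to1$ and $3\to1$ are positive, while
$1\to2$ and $1\to3$ are negative. In addition, there is a one-way loop
$$4\to2\to5\to4.$$
Assumption \ref{asp1} holds exactly when one edge of the loop is negative.
This gives three patterns. Each has two disjoint cycles in its only strong
component, so the topology alone does not decide permanence.

If $4\to2$ is negative, then all paths from $2$ into the branch $\{4,5\}$ are
positive. If $2\to5$ is negative, then all paths from this branch to $2$ are
positive. In both cases, Assumption \ref{aspt} holds with $V_0=\{1,2,3\}$, and
the pattern is qualitatively permanent. This remains true if $\{1,2,3\}$ is
replaced by an arbitrary predator--prey tree, and any number of such loops, of
any lengths, are attached to its vertices.

If $5\to4$ is negative, then the branch is not coherent. The paths
$4\to2\to1\to3$ and $3\to1\to2\to5$ are both negative, and Lemma \ref{lm:obs}
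applies with $(c,p,z)=(4,3,5)$. This is the pattern that Beldiman and Halanay
showed not to be qualitatively permanent. For the parameters chosen in Lemma
\ref{lm:obs}, species $1$ and $2$ stay tight, while species $3$, $4$, and $5$
replace one another cyclically.

Finally, keep $5\to4$ negative, but let species $3$ be a predator of species
$1$ instead of its prey. Then $v=2$ is a waist, with $L=\{4\}$ and
$U=\{1,3,5\}$. By Theorem \ref{thm4}, qualitative permanence is restored.

\end{document}
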